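\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\NN}{\mathbb N}
\newcommand{\n}{\nabla}
\newcommand{\D}{\Delta}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\van}{B^{1/3}_{3,c(\NN)}}
\newcommand{\bes}{B^{1/3}_{3,\infty}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}

\begin{document}

\title[Energy conservation without commutators]{Energy conservation for the Euler equations and the resolvent of the curl}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cheskidov, Constantin, Friedlander and Shvydkoy proved the conservative half of Onsager's conjecture in the critical class $\van(\RR^3)$. We give a proof of their theorem that uses neither a commutator estimate nor velocity increments. The velocity $u$ is regularized by solving $v+i\la^{-1}\curl v=u$. A one-line pointwise identity shows that the resulting energy flux is exactly a multiple of the vortex stretching term of $v$, which is bounded by H\"older's inequality. The Littlewood-Paley flux is an average of fluxes of this kind. The imaginary part of the same identity gives conservation of helicity.
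\end{abstract}

\maketitle

\section{Introduction}

The velocity $u$ and pressure $p$ of an ideal incompressible fluid filling $\RR^3$ obey the Euler equations
\begin{equation}
\partial_t u+(u\cdot\n)u=-\n p,\qquad \n\cdot u=0 .
\end{equation}
Smooth solutions keep their energy $\frac12\int|u|^2\,dx$ constant. Onsager \cite{O} predicted that this remains true for solutions with more than one third of a derivative, and may fail for rougher ones. The first prediction was confirmed by Constantin, E and Titi \cite{CET}, after work of Eyink \cite{E}, and the second by Isett \cite{I}. See Drivas \cite{D} for a recent survey.

At the critical exponent, Cheskidov, Constantin, Friedlander and Shvydkoy \cite[Theorem 3.3]{CCFS} showed that the Littlewood-Paley energy flux of a divergence-free field in $\van\cap L^2$ tends to zero, and that weak solutions in $L^3([0,T];\van)$ conserve energy. In this paper we give a new proof of both assertions.

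The difficulty is easy to locate. Let $b(f,g,h)=\int f\cdot\n g\cdot h\,dx$, let $v$ be a regularization of $u$ at wave number $\la$, and put $w=u-v$. Testing the equation with $v$ produces the flux
\begin{equation}\label{split}
b(u,v,u)=b(w,v,w)+b(v,v,w).
\end{equation}
In the critical class $\|w\|_3=o(\la^{-1/3})$ and $\|\n v\|_3=o(\la^{2/3})$, so the first term tends to zero. The second contains only one small factor, and H\"older's inequality does not control it.

The proofs known to us fix a regularization and then uncover a hidden cancellation. In \cite{CET} and \cite{CCFS} the commutator between mollification and the product $u\otimes u$ is rewritten in terms of the increments $u(x-y)-u(x)$. Isett \cite{I2} reads this commutator as a variance. Duchon and Robert \cite{DR}, and Fjordholm and Wiedemann \cite{FW}, express the flux through a third moment of the increments. Isett and Oh \cite{IO} derive a heat equation for the commutator and apply Duhamel's formula. The shortest of these routes consists of an increment formula followed by an estimate of the increments in terms of dyadic blocks.

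We choose the regularization so that the troublesome term is absent. Since $b(v,v,\curl v)=0$, it suffices that $w$ be a constant multiple of $\curl v$. The curl is self-adjoint, so the equation
\[
v+i\la^{-1}\curl v=u
\]
can always be solved, and \eqref{split} becomes
\begin{equation}\label{intro}
b(u,v,u)=-\la^{-2}\,b(\curl v,v,\curl v).
\end{equation}
The right side is at most $C\la^{-2}\|\n v\|_3^3=o(1)$. Thus there is one term to estimate and one norm to bound, and the conservation law follows.

The assertion about the Littlewood-Paley flux concerns a cutoff that is not ours to choose. It takes one further step, in which Cauchy's formula writes the cutoff as an average of resolvents. For this assertion taken alone we claim no saving in length over the increment formulas, only that it comes from the same identity. Our argument is three-dimensional, as is the theorem, whereas the increment formulas hold in every dimension.

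Several ingredients have a history. The real part of $v$ is $(1-\la^{-2}\D)^{-1}u$, the differential filter of Germano \cite{G}, who observed that its subgrid stress has a closed form. An exact relation between flux and vortex stretching for the Gaussian filter, involving an integral over scales, is due to Johnson \cite{J}. The spectral decomposition of the curl was applied to fluids by Constantin and Majda \cite{CM} and by Waleffe \cite{W}, and \eqref{intro} reflects the conservation of energy and helicity within each of Waleffe's triads. The averaging of resolvents is the device of Helffer and Sj\"ostrand \cite{HS}, and the final dyadic summation follows \cite{CCFS}. We are not aware of an earlier appearance of \eqref{intro}.

Section~\ref{s:prelim} fixes notation. The theorem is stated in Section~\ref{s:flux}, and its proof is completed in Section~\ref{s:LP}. Section~\ref{s:hel}, which is not needed for the theorem, treats helicity.

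\section{Preliminaries}\label{s:prelim}

We keep the conventions of \cite{CCFS}. Let $\la_q=2^q$, and let $\chi\in C_0^\infty(B(0,1))$ be nonnegative, radial and equal to $1$ for $|\xi|\le1/2$. Let $S_Q$ be the Fourier multiplier with symbol $\chi(\xi/\la_{Q+1})$. Put $\D_{-1}=S_{-1}$, and $\D_q=S_q-S_{q-1}$ for $q\ge0$. Constants $C$ depend only on $\chi$.

\begin{defi}
The space $B^s_{3,\infty}$ consists of the tempered distributions for which $\sup_{q\ge-1}\la_q^s\|\D_qu\|_3$ is finite, and is normed by this quantity. The subspace on which $\la_q^s\|\D_qu\|_3\to0$ is denoted by $B^s_{3,c(\NN)}$.
\end{defi}

For $s>0$ these spaces lie in $L^3$, by the triangle inequality. We need two standard inequalities of Bernstein type.

\begin{lemma}\label{l:bern}
For $q\ge-1$ we have $\|\n\D_qf\|_3\le C\la_q\|\D_qf\|_3$. If $q\ge0$ and $\n\cdot f=0$, then also $\|\n\D_qf\|_3\le C\|\curl\D_qf\|_3$.
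\end{lemma}

\begin{proof}
The spectrum of $\D_qf$ lies in the ball $|\xi|\le2\la_q$ and, for $q\ge0$, in the annulus $\la_q/2\le|\xi|\le2\la_q$. Smoothly cut off the symbol of $\la_q^{-1}\n$ near the ball, and that of $\n(-\D)^{-1}\curl$ near the annulus. This gives convolutions with $L^1$-normalized dilates of fixed Schwartz functions. Apply them to $\D_qf$ and $\curl\D_qf$ respectively, and use Young's inequality.
\end{proof}

For $z\in\CC\setminus\RR$ let $\kappa(z)=|z|/|\im z|\ge1$, and define
\[
G_z=(1+z^{-2}\D)^{-1},\qquad J_z=(1+z^{-1}\curl)\,G_z .
\]
Then $G_z=G_{-z}=\frac12(J_z+J_{-z})$. Since $\curl^2=-\D$ on divergence-free fields, for divergence-free $u\in L^2$ the field $v=J_zu$ is divergence-free and solves
\begin{equation}\label{res}
v-z^{-1}\curl v=u .
\end{equation}
The symbol of $G_z$ is $z^2/(z^2-|\xi|^2)$. For $\im z>0$ its kernel is the Helmholtz potential $k_z(x)=-z^2e^{iz|x|}/(4\pi|x|)$, and $k_{-z}=k_z$. Polar coordinates give
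\begin{equation}\label{ker}
\|k_z\|_1=\kappa(z)^2,\qquad \|\n k_z\|_1\le2|z|\,\kappa(z)^2 .
\end{equation}
Hence, by Young's inequality,
\begin{equation}\label{Jbound}
\|J_zf\|_3\le C\kappa(z)^2\|f\|_3 .
\end{equation}

The velocity $u$ is always real. Products of complex vectors are bilinear, with no conjugation, and we write
\[
(f,g)=\int_{\RR^3}f\cdot g\,dx,\qquad
b(f,g,h)=\int_{\RR^3}f\cdot\n g\cdot h\,dx=\int_{\RR^3}\sum_{j,l}f_j\,\partial_jg_l\,h_l\,dx .
\]

\section{Energy flux and conservation}

\subsection{Weak solutions}

\begin{defi}
A weakly continuous map $u:[0,T]\to L^2(\RR^3)$ with divergence-free values is a weak solution of the Euler equations if
\[
(u,\psi)\Big|_0^t=\int_0^t\big[(u,\partial_s\psi)+b(u,\psi,u)\big]\,ds
\]
for all $t\in[0,T]$ and all divergence-free $\psi\in C^1([0,T];\mathcal S(\RR^3))$.
\end{defi}

Every proof must justify testing with a regularization of $u$ itself. This routine step needs only test functions that are constant in time.

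\begin{lemma}\label{l:time}
Let $u\in L^3([0,T];L^3)$ be a weak solution, let $\la>0$, and put $G=G_{i\la}=(1-\la^{-2}\D)^{-1}$. Then for every $t\in[0,T]$,
\begin{equation}\label{balance}
(u,Gu)\Big|_0^t=2\int_0^tb(u,Gu,u)\,ds .
\end{equation}
\end{lemma}

\begin{proof}
The operator $G$ preserves divergence-free Schwartz fields and is bounded from $L^2$ to $H^2\subset W^{1,3}$. By density, $\psi=Gf$ is an admissible test function for every divergence-free $f\in L^2$. For $t_j<t_{j+1}$ take $f_j=u(t_j)+u(t_{j+1})$. Since $G$ is symmetric,
\[
(u,Gu)\Big|_{t_j}^{t_{j+1}}=\big(u(t_{j+1})-u(t_j),Gf_j\big)=\int_{t_j}^{t_{j+1}}b(u(s),Gf_j,u(s))\,ds .
\]
Sum over a partition of $[0,t]$ and let its mesh tend to zero. By weak continuity, the integrand tends to $2b(u(s),Gu(s),u(s))$ whenever $u(s)\in L^3$. It is bounded by a constant times $\|u(s)\|_3^2\sup_{[0,T]}\|u\|_2$, so dominated convergence applies.
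\end{proof}

\subsection{Energy flux}\label{s:flux}

The Littlewood-Paley flux considered in \cite{CCFS} is
\[
\Pi_Q=\int_{\RR^3}\Tr[S_Q(u\otimes u)\cdot\n S_Qu]\,dx=b(u,S_Q^2u,u).
\]
For $u\in\bes$ put $d_q=\la_q^{1/3}\|\D_qu\|_3$ and
\[
D(\la)=\sum_{q\ge-1}K(\la_q/\la)\,d_q,\qquad K(r)=\min\{r^{2/3},r^{-1/3}\}.
\]
The weights $K(\la_q/\la)$ have a sum bounded independently of $\la$, and each tends to zero as $\la\to\infty$. Therefore
\begin{equation}\label{D}
D(\la)\le C\|u\|_{\bes},\qquad \lim_{\la\to\infty}D(\la)=0\quad\text{if }u\in\van .
\end{equation}

\begin{prop}\label{p:flux}
Let $u\in\bes\cap L^2$ be divergence-free. Then
\begin{align}
|b(u,G_zu,u)|&\le C\kappa(z)^6D(|z|)^3 &&\text{for }z\notin\RR,\ |z|\ge1,\label{fluxG}\\
|\Pi_Q|&\le CD(\la_Q)^3 &&\text{for }Q\ge0.\label{fluxLP}
\end{align}
\end{prop}

The theorem of \cite{CCFS} follows at once.

\begin{thm}\label{main}
If $u\in\van\cap L^2$ is divergence-free, then $\Pi_Q\to0$ as $Q\to\infty$. If $u\in L^3([0,T];\van)\cap C_w([0,T];L^2)$ is a weak solution of the Euler equations, then $\|u(t)\|_2=\|u(0)\|_2$ for all $t\in[0,T]$.
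\end{thm}

\begin{proof}
The first assertion follows from \eqref{fluxLP} and \eqref{D}. For the second, let $\la\to\infty$ in \eqref{balance}. The left side tends to $\|u(t)\|_2^2-\|u(0)\|_2^2$ by Plancherel's theorem. The right side tends to zero by \eqref{fluxG} with $z=i\la$, \eqref{D} and dominated convergence.
\end{proof}

\begin{proof}[Proof of \eqref{fluxG}]
Let $v=J_zu$, $\om=\curl v$ and $w=u-v$, so that $w=-z^{-1}\om$ by \eqref{res}. Both $v$ and $w$ are divergence-free and belong to $L^3$.

We first bound $\n v$. By \eqref{Jbound} and \eqref{res},
\[
\|\D_qv\|_3\le C\kappa(z)^2\|\D_qu\|_3,\qquad \curl\D_qv=z(\D_qv-\D_qu).
\]
Apply the first inequality of Lemma~\ref{l:bern} when $\la_q\le|z|$ and the second when $\la_q>|z|$. Summing over $q$ gives
\begin{equation}\label{grad}
\|\n v\|_3\le C\kappa(z)^2\sum_{q\ge-1}\min\{\la_q,|z|\}\,\|\D_qu\|_3=C\kappa(z)^2|z|^{2/3}D(|z|).
\end{equation}

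Now comes the identity. Because $w$ is a multiple of $\om$,
\[
v\cdot\n v\cdot w-w\cdot\n v\cdot v=\om\cdot(v\times w)=0 .
\]
Expanding $u=v+w$, we obtain almost everywhere
\begin{equation}\label{point}
u\cdot\n v\cdot u=w\cdot\n v\cdot w+\tfrac12(v+2w)\cdot\n(v\cdot v).
\end{equation}
The last term integrates to zero, since $v+2w\in L^3$ is divergence-free and $v\cdot v\in W^{1,3/2}$. Thus
\begin{equation}\label{exact}
b(u,J_zu,u)=z^{-2}\,b(\om,v,\om).
\end{equation}
By H\"older's inequality and \eqref{grad},
\[
|b(u,J_zu,u)|\le C|z|^{-2}\|\n v\|_3^3\le C\kappa(z)^6D(|z|)^3 .
\]
Averaging over $z$ and $-z$ gives \eqref{fluxG}.
\end{proof}

At this point conservation of energy is completely proved.

\subsection{The Littlewood-Paley flux}\label{s:LP}

We use Cauchy's formula in the following form \cite[Theorem 1.2.1]{H}. If $F\in C_0^1(\CC)$, $\bar\partial=\frac12(\partial_x+i\partial_y)$ and $dA$ is area measure, then
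\[
F(s)=\frac1\pi\int_\CC\frac{\bar\partial F(z)}{s-z}\,dA(z).
\]

\begin{proof}[Proof of \eqref{fluxLP}]
Let $m(s)=\chi(s,0,0)^2$. This function is even, lies in $C_0^\infty(\RR)$ and equals $1$ on $[-\frac12,\frac12]$. Put
\[
F(x+iy)=m(y)\sum_{j=0}^6m^{(j)}(x)\frac{(iy)^j}{j!},\qquad \mu(z)=-\frac{\bar\partial F(z)}{\pi z}.
\]
Then $F=m$ on $\RR$ and $F=1$ for $|z|\le\frac12$. For $|y|\le\frac12$ the sum defining $\bar\partial F$ telescopes to $\frac12m^{(7)}(x)(iy)^6/6!$. So $\mu$ is supported in $\frac12\le|z|\le2$, and $|\mu|\kappa^6$ is bounded. Averaging Cauchy's formula at the real points $s$ and $-s$ gives
\[
m(s)=\int_\CC\frac{z^2}{z^2-s^2}\,\mu(z)\,dA(z).
\]
With $\la=\la_{Q+1}$ and $s=|\xi|/\la$, this says that the kernel of $S_Q^2$ is $\int k_{\la z}\,\mu(z)\,dA(z)$. By \eqref{ker} the integral converges absolutely in $W^{1,1}$, and $k\mapsto b(u,k*u,u)$ is continuous on $W^{1,1}$ because $u\in L^3$. Hence
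\[
\Pi_Q=\int_\CC b(u,G_{\la z}u,u)\,\mu(z)\,dA(z).
\]
On the support of $\mu$ we have $|\la z|\ge1$, $\kappa(\la z)=\kappa(z)$ and $D(|\la z|)\le CD(\la_Q)$. So \eqref{fluxLP} follows from \eqref{fluxG}.
\end{proof}

If the triangle inequality in \eqref{grad} is replaced by the Littlewood-Paley inequality $\|f\|_3^2\le C\sum_q\|\D_qf\|_3^2$, then the sum defining $D$ is replaced by the $\ell^2$ norm of the same terms. In that form \eqref{fluxLP} is the locality estimate \cite[Proposition 3.2]{CCFS}. Theorem~\ref{main} does not need this refinement.

\section{Conservation of helicity}\label{s:hel}

For $z=i\la$ and $G=G_{i\la}$ we have $J_zu=Gu-i\la^{-1}\curl Gu$. The real part of \eqref{exact} controlled the energy. Its imaginary part gives the conservation statement of \cite[Theorem 4.2]{CCFS}.

\begin{thm}
The helicity $(u,\curl u)$ is constant in time for every weak solution in $L^3([0,T];B^{2/3}_{3,c(\NN)})\cap L^\infty([0,T];H^{1/2})$.
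\end{thm}

\begin{proof}
Such a solution is weakly continuous in $H^{1/2}$. The symmetric operator $M=\curl G$ is bounded from $H^{1/2}$ to $H^{3/2}\subset W^{1,3}$. The proof of Lemma~\ref{l:time}, with $H^{1/2}$ in place of $L^2$, therefore gives \eqref{balance} with $M$ in place of $G$. As $\la\to\infty$, $(u,Mu)$ tends to the helicity at each time. By \eqref{exact} and the inequality in \eqref{grad},
\begin{align*}
|b(u,Mu,u)|&=\la^{-1}|\im b(\om,v,\om)|\le C\la^{-1}\|\n v\|_3^3\\
&\le C\Big(\sum_{q\ge-1}K(\la/\la_q)\,\la_q^{2/3}\|\D_qu\|_3\Big)^3 .
\end{align*}
As in \eqref{D}, the last expression is bounded by $C\|u\|_{B^{2/3}_{3,\infty}}^3$ and tends to zero for almost every time. Dominated convergence concludes the proof.
\end{proof}

\end{document}
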